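\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PSL}{PSL}

\title{Analytic continuation of $q$-reals and natural boundaries}
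\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far the $q$-real numbers of Morier-Genoud and Ovsienko continue analytically in $q$. For almost every $x$ we determine the Riemann surface of $[x]_q$: it is one fixed planar domain, whose whole boundary is natural. For every irrational $x$ we bound the radius of meromorphy in terms of the partial quotients. In particular, $[x]_q$ can be meromorphic in the unit disk only if their averages tend to infinity. Further, for every atomless measure invariant under the Gauss map, almost every $q$-real is single-valued in the disk, in contrast with quadratic irrationals. Finally, we find the non-polar singularities in the disk for a class containing the Hurwitz numbers. On this class, a question of Etingof reduces to a test on cyclotomic polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
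\tableofcontents

\section{Introduction}

\noindent\textbf{Context and motivations.}
Morier-Genoud and Ovsienko \cite{MO1,MO2} attached to every real number $x$ a Laurent series $[x]_q$ with integer coefficients. It is obtained from the continued fraction of $x$ by replacing the two generators of the Farey tree with
\begin{equation}\label{eq:RL}
R=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}q&0\\q&1\end{pmatrix}.
\end{equation}
The first analytic problem about these series was to bound their radius of convergence from below. The optimal bound $\frac{3-\sqrt5}{2}$ was conjectured in \cite{LMOV}. It was proved for rational $x$ in \cite{EGMS} and, after partial results in \cite{Et}, for all $x$ by Etingof and Ovsienko \cite{EO}.

The function $[x]_q$ does not stop at its circle of convergence. Etingof \cite{Et} continued all $q$-reals to an explicit larger region, and Elzenaar \cite{Elz} studies their complex values by means of quasi-Fuchsian groups. For $q>0$, Jouteur, Paris-Romaskevich and Thomas \cite{JPT} locate the $q$-reals on the boundary of a deformed Farey tessellation. They ask what happens beyond the radius of convergence, and whether it depends on the Diophantine nature of $x$.

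The known examples behave very differently. For a quadratic irrational, $[x]_q$ is algebraic and has a branch point in the unit disk \cite{EVW}. On the other hand, Etingof's explicit formulas show that $[e]_q$ and the $q$-deformations of some ratios of Bessel values are meromorphic in the whole disk. This led him to ask \cite[Section 3.1]{Et}: \emph{for which $x$ does $[x]_q$ extend meromorphically to $|q|<1$?}

The general results above say how far $q$-reals can be continued. Here we study where the continuation must end.

\medskip
\noindent\textbf{Summary and results.}
Since $[x+1]_q=q[x]_q+1$, we only consider irrational $x=[a_0;a_1,a_2,\dots]>0$. Section \ref{sec:setup} collects the properties of $q$-reals that we need.

In Section \ref{sec:lattice} we prove an obstruction which is valid for every $x$. Put
\[
\underline a(x)=\liminf_{k\to\infty}\frac{a_1+\dots+a_k}{k}\in[1,\infty].
\]

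\begin{introthm}[Theorem \ref{thm:obstruction}]
There is an absolute constant $c>0$ with the following property. If $[x]_q$ is meromorphic in $|q|<\rho$, with $\rho\le1$, then
\[
\rho\le\exp\bigl(-c/\underline a(x)^2\bigr).
\]
This remains true if we allow a closed set of singularities of capacity zero. In particular, if $[x]_q$ is meromorphic in the unit disk, then $(a_1+\dots+a_k)/k\to\infty$.
\end{introthm}

For instance, the coefficients of $[x]_q$ have exponential growth for every badly approximable $x$. For quadratic $x$ this follows from the P\'olya--Carlson theorem \cite{EVW}. That theorem says nothing about a function with the unit circle as natural boundary, and our result concerns exactly this borderline case. The proof estimates the covolume of a lattice of polynomials in two ways.

In Section \ref{sec:typical} we find the Riemann surface of a typical $q$-real. Let $\cE$ be the set of $q\neq0$ for which some hyperbolic element of $\PSL_2(\Z)$ deforms to a non-loxodromic transformation. Let $\Omega$ be the component of $\C\setminus\overline{\cE}$ containing $0$.

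\begin{introthm}[Theorem \ref{thm:typical}]
For every $x$ outside a meagre set of measure zero, the Riemann surface of $[x]_q$ is $\Omega$. In other words, $[x]_q$ is holomorphic on $\Omega$ and has no meromorphic continuation across any point of $\partial\Omega$.
\end{introthm}

The link between $q$-numbers and this deformation space comes from \cite{EGMS,Elz}, and we claim no novelty for holomorphy on $\Omega$. The new statement is that the continuation ends there.

In Section \ref{sec:branch} we show that the branching of quadratic irrationals is exceptional. We call $[x]_q$ \emph{unbranched} if its meromorphic continuation along paths in the unit disk is single-valued.

\begin{introthm}[Theorem \ref{thm:branch}]
If the averages $(a_1+\dots+a_k)/k$ are unbounded, then $[x]_q$ is unbranched. For every atomless probability measure invariant under the Gauss map, $[x]_q$ is unbranched for almost every $x$.
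\end{introthm}

No mixing or entropy assumption is made. The theorem applies, for instance, to almost every Sturmian sequence of partial quotients of a given slope.

In the final Section \ref{sec:blocks} we consider numbers with \emph{bounded gaps}: those for which $\max(a_j,\dots,a_{j+K})\to\infty$ for some $K$. A finite sequence $b$ is an \emph{isolated block} of $x$ if it occurs in the continued fraction between two arbitrarily large partial quotients. To each $b$ we attach an explicit polynomial $\Delta_b\in\Z[q]$.

\begin{introthm}[Theorem \ref{thm:blocks}]
Let $x$ have bounded gaps. The points of the unit disk at which $[x]_q$ is not meromorphic are exactly the zeros of the $\Delta_b$, where $b$ runs over the isolated blocks of $x$. Hence $[x]_q$ is meromorphic in the disk if and only if each such $\Delta_b$ is a product of cyclotomic polynomials.
\end{introthm}

Thus Etingof's question is answered for all $x$ with $\underline a(x)<\infty$, for all $x$ with bounded gaps, and for almost all of the others. We do not answer it for every $x$: a meagre null set remains undecided, see Question \ref{q:final}.

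\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item We write $f_x(q)=[x]_q$ and $\D=\{|q|<1\}$. Capacity means logarithmic capacity.
\item Matrices act on the Riemann sphere by M\"obius transformations, and this action is written $M\cdot z$.
\item A \emph{word} is a word in the letters $R$ and $L$. A finite word is identified with the product of the matrices \eqref{eq:RL}. It acts on real numbers through its value at $q=1$.
\end{itemize}

\section{From continued fractions to Riemann surfaces}\label{sec:setup}

\subsection{Words and matrices}
The word of $x=[a_0;a_1,\dots]$ is $R^{a_0}L^{a_1}R^{a_2}\cdots$. We denote the product of its first $n$ letters by
\[
W_n=\begin{pmatrix}A_n&B_n\\C_n&D_n\end{pmatrix},\qquad\det W_n=q^n.
\]
We denote by $x_n$ the number whose word is the remaining tail. The functions $B_n/D_n=W_n\cdot0$ are $q$-rationals, and $f_x$ is their limit in $\Z[[q]]$, see \cite{MO2}. Both letters have the form
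\begin{equation}\label{eq:letter}
\begin{pmatrix}1&\alpha\\\beta&1\end{pmatrix}\begin{pmatrix}q&0\\0&1\end{pmatrix},\qquad(\alpha,\beta)=(1,0)\text{ for }R,\quad(\alpha,\beta)=(0,1)\text{ for }L.
\end{equation}
So $f_x(0)$ is the parameter $\alpha$ of the first letter. The relation $f_x=W_1\cdot f_{x_1}$ is one step of the Schur algorithm, in the two-parameter form of Baxter \cite{Bax}.

\begin{proposition}\label{prop:small}
The following holds for $|q|\le\frac14$.
\begin{enumerate}
\item[(i)] The functions $B_n/D_n$ converge to $f_x$, uniformly in $q$ and $x$. We have $|f_x|\le\frac32$ and $f_x=W_n\cdot f_{x_n}$. Every nonempty word is loxodromic if $q\ne0$.
\item[(ii)] We have $|C_n/D_n|\le\frac12$ and $2^{-n}\le|D_n|\le2^n$.
\item[(iii)] We have $C_n(0)=0$ and $D_n(0)=1$, and $D_n'(0)$ is the number of factors $LR$ among the first $n$ letters. Moreover, $A_n$ is monic of degree $n$, and $\deg B_n<n$.
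\end{enumerate}
\end{proposition}

\begin{proof}
The maps $z\mapsto1+qz$ and $z\mapsto qz/(1+qz)$ send the disk $|z|\le\frac32$ into its interior, with derivative at most $\frac{16}{25}$. This gives (i).

Right multiplication by $R$ changes a row $(C,D)$ into $(qC,C+D)$, and right multiplication by $L$ changes it into $(q(C+D),D)$. Thus $\mu=C/D$ becomes $q\mu/(1+\mu)$ or $q(1+\mu)$, while $D$ is multiplied by $1+\mu$ or by $1$. Both (ii) and (iii) follow by induction.
\end{proof}

In particular, $2^{-n-2}\le|C_nz+D_n|\le2^{n+1}$ for $|q|\le\frac14$ and $|z|\le\frac32$. We will often use the identity of row vectors
\begin{equation}\label{eq:row}
(1,-f_x)\,W_n=\frac{q^n}{C_nf_{x_n}+D_n}\,(1,-f_{x_n}),
\end{equation}
which is a restatement of $f_x=W_n\cdot f_{x_n}$.

\begin{lemma}\label{lem:separate}
If the words of $x$ and $y$ first differ at the letter $\ell+1$, then
\[
|f_x(\tfrac18)-f_y(\tfrac18)|\ge\tfrac18\,32^{-\ell}.
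\]
\end{lemma}

\begin{proof}
At $q=\frac18$, one of $f_{x_\ell}$, $f_{y_\ell}$ has modulus at least $\frac{13}{16}$ and the other at most $\frac3{13}$. Applying $W_\ell$ multiplies their difference by $q^\ell(C_\ell f_{x_\ell}+D_\ell)^{-1}(C_\ell f_{y_\ell}+D_\ell)^{-1}$.
\end{proof}

\subsection{Two symmetries}
Exchanging the two letters replaces $x$ by $1/x$. This exchange can be realized in two ways.

The first one is the involution of \cite{Jou}. The matrix
\[
I=\begin{pmatrix}q-1&1\\q&1-q\end{pmatrix}
\]
satisfies $IR=LI$ and $I^2=(q^2-q+1)\,\mathrm{Id}$. It is invertible for $q\in\D$, and it sends power series to power series. Moving $I$ through $W_n$ and letting $n\to\infty$, we get
\begin{equation}\label{eq:inv}
f_{1/x}=I\cdot f_x.
\end{equation}

The second one inverts $q$. For $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we have $JR(q)J=qL(q^{-1})$ and $JL(q)J=qR(q^{-1})$. Put
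\[
g_x(q)=f_{1/x}(q^{-1})\in\Z[[q^{-1}]].
\]
Its constant term is the parameter $\beta$ of the first letter of $x$. Applying \eqref{eq:row} to $1/x$ gives
\begin{equation}\label{eq:rowinf}
(-g_x,1)\,W_n=u\,(-g_{x_n},1)\qquad\text{for a unit }u\text{ of }\Z[[q^{-1}]].
\end{equation}
Likewise, Proposition \ref{prop:small}(ii) for $1/x$ gives $|B_n/A_n|\le\frac12$ for $|q|\ge4$.

\subsection{Test disks}
The \emph{Riemann surface} $X_x$ of $f_x$ is the space of all germs obtained from $f_x$ by meromorphic continuation along paths in $\C$. Using only paths in $\D$ gives an open subset $X_x^\D$. So $f_x$ is unbranched when the projection $X_x^\D\to\D$ is injective.

To compare different $x$, we use a countable family of continuations. Let $U=\{|\zeta|<1\}$ be a second copy of the unit disk.

\begin{definition}
A \emph{test disk} is a nonconstant polynomial $\pi\in\Q(i)[\zeta]$ with $\pi(0)=\frac18$ and with no zero in $\overline U$.
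\end{definition}

\begin{lemma}\label{lem:test}
Let $Y$ be $X_x$ or $X_x^\D$, and let $p_1,p_2\in Y$ not lie over $0$. Some test disk lifts to a map from a neighborhood of $\overline U$ to $Y$ which sends $0$ to the germ of $f_x$ at $\frac18$, and such that the image of $U$ contains $p_1$ and $p_2$. If $p_1,p_2$ are not poles, the lift can be chosen to avoid all poles.
\end{lemma}

\begin{proof}
Remove from $Y$ the discrete set of points over $0$, and the poles if required. The universal cover of the result is a disk or a plane, and we center it at a lift of the germ at $\frac18$. A large closed subdisk contains lifts of $p_1,p_2$ in its interior. Rescale it to $\overline U$, and approximate its projection to $\C$ by test disks. Close approximations lift to $Y$, since $Y\to\C$ is a local biholomorphism. The lifts still cover $p_1,p_2$ by Hurwitz's theorem.
\end{proof}

\section{Lattices and the radius of meromorphy}\label{sec:lattice}

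\begin{theorem}\label{thm:obstruction}
There is an absolute constant $c>0$ with the following property. Let $0<\rho\le1$, and let $E$ be a relatively closed subset of $\{|q|<\rho\}$ of capacity zero. If $f_x$ extends to a holomorphic function on $\{|q|<\rho\}\setminus E$, then
\[
\log(1/\rho)\ge c/\underline a(x)^2.
\]
\end{theorem}

The idea is to measure the lattice generated by the columns of $W_n$. It is cut out by equations built from the coefficients of $f_x$ and $f_{1/x}$, so it has small covolume if these functions continue far. On the other hand, its covolume is large if the word changes letters often. The upper bound follows P\'olya's estimate for Hankel determinants \cite{Pol}. The lower bound is specific to $q$-reals.

\subsection{The lattice of a $q$-real}
Let $\cP_m\cong\Z^{2m}$ be the set of column vectors $v=(v_1,v_2)$ of integer polynomials of degree less than $m$. We use the Euclidean norm on the coefficients. The lattice
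\[
\Lambda_{n,m}=W_n\cP_m\subset\cP_{n+m}
\]
has rank $2m$. Its covolume is taken in its real span.

\begin{lemma}\label{lem:kernel}
A vector $v\in\cP_{n+m}$ lies in $\Lambda_{n,m}$ if and only if the coefficients of $1,\dots,q^{n-1}$ in $v_1-f_xv_2$ and those of $q^m,\dots,q^{n+m-1}$ in $v_2-g_xv_1$ all vanish.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write the first letter as in \eqref{eq:letter}. Since $\alpha\beta=0$, we have
\[
v'=W_1^{-1}v=\bigl(q^{-1}(v_1-\alpha v_2),\ v_2-\beta v_1\bigr).
\]
The conditions on the coefficients of $1$ and of $q^{n+m-1}$ say exactly that $v'\in\cP_{n+m-1}$. By \eqref{eq:row} and \eqref{eq:rowinf}, the remaining conditions are equivalent to those for $v'$, with $(x_1,n-1)$ in place of $(x,n)$.
\end{proof}

\begin{lemma}\label{lem:inject}
If $v\in\Lambda_{n,m}$ satisfies $\deg v_1<n$ and $q^m\mid v_2$, then $v=0$.
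\end{lemma}

\begin{proof}
This is clear if $n=0$ or $m=0$. Otherwise write $v=W_np$. By Proposition \ref{prop:small}(iii), the hypotheses force $\deg p_1<m-1$ and $p_2(0)=0$. Thus $p=(p_1',qp_2')$ with $p'\in\cP_{m-1}$. Writing the last letter of $W_n$ as in \eqref{eq:letter}, we find
\[
v=q\,W_{n-1}\begin{pmatrix}1&\alpha\\\beta&1\end{pmatrix}p'.
\]
So $v/q$ satisfies the hypotheses for $(n-1,m-1)$, and we conclude by induction.
\end{proof}

\subsection{Two estimates for the covolume}

\begin{proposition}\label{prop:lower}
There is an absolute constant $c_1$ such that, for all $x$ and all $n,m\ge1$,
\[
\log\covol\Lambda_{n,m}\ge\tfrac1{16}\,m\,D_n'(0)-c_1m^2.
\]
\end{proposition}

\begin{proof}
For $|z|\le\frac18$, consider the following $2m$ linear forms on $\cP_{n+m}$: the first $m$ Taylor coefficients of $v_2$ at $z$, and the coefficients of $q^n,\dots,q^{n+m-1}$ in $v_1$. Let $\Phi(z)$ be their determinant on the basis of $\Lambda_{n,m}$ given by the monomial basis of $\cP_m$. By Lemma \ref{lem:inject}, $\Phi(0)$ is a nonzero integer.

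Cauchy's inequality on $|q-z|=\frac18$ shows that each form has norm at most $2\cdot8^m$. Hence, by Hadamard's inequality,
\begin{equation}\label{eq:Phi}
\log|\Phi(z)|\le\log\covol\Lambda_{n,m}+O(m^2).
\end{equation}
All implied constants in this proof are absolute.

For $v=W_np$ we have
\[
\frac{v_2}{D_n}=\frac{C_n}{D_n}\,p_1+p_2,\qquad\frac{v_1}{A_n}=p_1+\frac{B_n}{A_n}\,p_2.
\]
Replace our forms by the first $m$ Taylor coefficients of $v_2/D_n$ at $z$, and by the coefficients of $1,\dots,q^{m-1}$ in the expansion of $v_1/A_n$ at infinity. Both changes are triangular, with diagonal entries $D_n(z)^{-1}$ and $1$ respectively. So the new determinant is
\[
\Psi(z)=D_n(z)^{-m}\,\Phi(z).
\]
Recall that $|C_n/D_n|\le\frac12$ for $|q|\le\frac14$ and $|B_n/A_n|\le\frac12$ for $|q|\ge4$. By Cauchy's inequality, all entries of the new determinant have modulus at most $8^m$, whatever the value of $n$. Thus $\Psi$ is holomorphic, $\log|\Psi|\le O(m^2)$, and $|\Psi(0)|\ge1$.

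Write $\langle\cdot\rangle$ for the mean over the circle $z=\frac18e^{i\theta}$. Since $\langle\log|\Psi|\rangle\ge0$, we have
\[
\bigl\langle(1+\cos\theta)\log|\Psi|\bigr\rangle=2\bigl\langle\log|\Psi|\bigr\rangle-\bigl\langle(1-\cos\theta)\log|\Psi|\bigr\rangle\ge-O(m^2).
\]
Since $D_n$ has no zero in $|z|\le\frac18$ and $D_n(0)=1$, we also have
\[
\bigl\langle(1+\cos\theta)\log|D_n|\bigr\rangle=\tfrac1{16}D_n'(0).
\]
It remains to average \eqref{eq:Phi} against the weight $1+\cos\theta$.
\end{proof}

\begin{proposition}\label{prop:upper}
Assume the hypothesis of Theorem \ref{thm:obstruction}, and let $H>\log(1/\rho)$. Then for all large $n$ and all $m\ge1$,
\[
\log\covol\Lambda_{n,m}\le2Hn^2.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:inv}, $f_{1/x}$ is meromorphic outside $E$. Add its poles to $E$ and remove the points with $|q|<\frac14$. The set $E$ is still relatively closed and of capacity zero, so almost every circle centered at $0$ misses it. Choose such a circle $|q|=r$ with $r<\rho$, and choose $\varepsilon>0$, so that
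\[
\log(1/r)+\varepsilon\log5<H.
\]
Let $E'$ be the compact part of $E$ inside this circle, and put $\tau=8^{-1/\varepsilon}$.

Suppose first that $E'\ne\emptyset$. As $E'$ has capacity zero, there is a polynomial $\Pi_0$ of some degree $d\ge1$, with zeros in $E'$, such that $\Pi_0(0)=1$ and $|\Pi_0|<\tau^d$ on $E'$. One can take a normalized Fekete polynomial \cite[Section 5.5]{Ran}, or a power of $\prod_{z\in E'}(1-q/z)$ if $E'$ is finite. Note that $|\Pi_0|\le5^d$ on $\D$. Fix a cycle $\Gamma$ surrounding $E'$ in the open set $\{\frac18<|q|<r,\ |\Pi_0|<\tau^d\}$.

Put $\Pi=\Pi_0^{\lceil\varepsilon n/d\rceil}$, so that $|\Pi|\le8^{-n}$ on $\Gamma$. Apply Cauchy's formula with the circle $|q|=r$ and the cycle $\Gamma$. It shows that the first $n$ Taylor coefficients of $\Pi$, $\Pi f_x$ and $\Pi f_{1/x}$ are
\[
O(5^{\varepsilon n}r^{-n}),
\]
with a constant independent of $n$. If $E'=\emptyset$, the same bound holds with $\Pi=1$.

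By Lemma \ref{lem:kernel}, $\Lambda_{n,m}$ is the integer kernel of an integer matrix $\Theta$ with $2n$ rows. These rows are independent, since $\Lambda_{n,m}$ has rank $2m$. The covolume of such a kernel is $\det(\Theta\Theta^*)^{1/2}$ divided by the greatest common divisor of the maximal minors of $\Theta$.

Now multiply $v_1-f_xv_2$ by $\Pi(q)$ and $v_2-g_xv_1$ by $\Pi(q^{-1})$. This is a unitriangular change of the rows of $\Theta$, so it preserves $\det(\Theta\Theta^*)$. Each new row has norm $O(\sqrt n\,5^{\varepsilon n}r^{-n})$, which is at most $e^{Hn}$ for large $n$. Hadamard's inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Let $H>\log(1/\rho)$, and combine the two propositions with $m=\lceil n\sqrt H\rceil$. We get
\[
\limsup_{n\to\infty}\frac{D_n'(0)}{n}\le16(2+c_1)\sqrt H.
\]
For $n=a_0+\dots+a_k$ we have $D_n'(0)=\lfloor k/2\rfloor$ by Proposition \ref{prop:small}(iii). So the left-hand side is at least $1/(2\underline a(x))$. Finally, let $H\to\log(1/\rho)$.
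\end{proof}

\subsection{Application: growth of coefficients}
The case $E=\emptyset$ gives a counterpart to the lower bound of \cite{EO} on the radius of convergence.

\begin{corollary}
The coefficients of $[x]_q=\sum\varkappa_nq^n$ satisfy
\[
\limsup_{n\to\infty}|\varkappa_n|^{1/n}\ge\exp\bigl(c/\underline a(x)^2\bigr)
\]
whenever $\underline a(x)<\infty$. In particular, the radius of convergence is less than $1$ for every badly approximable $x$.
\end{corollary}

\section{The Riemann surface of a typical $q$-real}\label{sec:typical}

\subsection{The deformation space}
Every hyperbolic element of $\PSL_2(\Z)$ is conjugate to a word containing both letters. Hence the set $\cE$ of the introduction can be described as follows.

\begin{definition}
Let $\cE$ be the set of $q\ne0$ such that $(\tr\gamma)^2/\det\gamma\in[0,4]$ for some word $\gamma$ containing both letters. Let $\Omega$ be the component of $\C\setminus\overline{\cE}$ containing $0$.
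\end{definition}

By Proposition \ref{prop:small}(i), $\Omega$ contains the disk $|q|<\frac14$. It is contained in $\D$, because the traces $\tr(R^aL)=1+q+\dots+q^{a+1}$ vanish on a dense subset of the unit circle. Each function $(\tr\gamma)^2/\det\gamma$ is nonconstant, hence open, so $\cE$ has no isolated point.

\begin{remark}
By Sullivan's stability theorem \cite{Sul}, $\Omega\setminus\{0\}$ is a space of quasiconformal deformations of the surface with a funnel described in \cite{JPT}. We refer to \cite{EGMS,Elz} for its geometry, which we will not use.
\end{remark}

For completeness, we include a short proof of holomorphy.

\begin{proposition}\label{prop:omega}
Every $f_x$ extends holomorphically to $\Omega$.
\end{proposition}

\begin{proof}
Let $r\ne s$ be in $\Q\cup\{\infty\}$, and let $T_r,T_s\in\PSL_2(\Z)$ be the conjugates of $z\mapsto z+1$ fixing them. The commutator of $T_r$ and $T_s$ has trace $2+d^4$, where $d\ge1$ is the Farey determinant of $r$ and $s$. So it is hyperbolic.

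Suppose that $[r]_q=[s]_q$ at some $q\ne0$. Then the deformations of $T_r$ and $T_s$ have a common fixed point, so their commutator is parabolic or trivial, and $q\in\cE$. Therefore, for large $n$, the $q$-rationals $B_n/D_n$ omit the values $0,1,\infty$ on $\Omega\setminus\{0\}$. They converge near $0$, so they converge on $\Omega$ by the theorems of Montel and Vitali.
\end{proof}

\subsection{The natural boundary}

\begin{theorem}\label{thm:typical}
For all $x$ outside a meagre set of Lebesgue measure zero, we have $X_x=\Omega$.
\end{theorem}

The strategy is the following. If a set of positive measure of $q$-reals continues beyond $\Omega$, we can change the continued fraction near a density point without creating poles. This produces many omitted values. Two applications of Montel's theorem then force every word to stay loxodromic.

We use Montel's theorem with moving targets. A family of meromorphic functions which omits three distinct meromorphic functions is normal away from the discrete set where two of the three agree. This follows from the usual statement by taking a cross-ratio.

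\begin{proof}
Suppose that $X_x\ne\Omega$. Then $X_x$ contains a point over $\partial\Omega\subset\overline\cE$. Hence it contains a point over $\cE$ which is not a pole. By Lemma \ref{lem:test}, there is a test disk $\pi$ such that $\pi(U)$ meets $\cE$ and $x$ belongs to
\[
\mathcal H=\{x: f_x\circ\pi\text{ extends to a bounded holomorphic function on }U\}.
\]
Fixing the bound gives a closed set of irrationals, so $\mathcal H$ is a countable union of closed sets. A closed null set is nowhere dense, and there are countably many test disks. It is therefore enough to prove that $\mathcal H$ has measure zero. Assume the contrary.

\smallskip
\noindent\emph{Step 1: omitted values.}
Let $x\in\mathcal H$ be a density point. There are infinitely many $n$ with $x_n\in[\frac12,2]$, namely whenever $x_n$ starts with the last letter of a run. For these $n$ and any $M\ge2$, the map $W_n$ sends $[M^{-1},M]$ to an interval which contains $x$ and whose length tends to $0$. Its distortion on $[M^{-1},M]$ is at most $M^4$, since $W_n$ has nonnegative entries. So the measure of
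\[
\{y\in[M^{-1},M]:W_n\cdot y\notin\mathcal H\}
\]
tends to $0$. After passing to a subsequence, almost every $y>0$ satisfies $W_n\cdot y\in\mathcal H$ for all large $n$. We can therefore fix a non-quadratic irrational $y$ such that, for every finite word $\gamma$, we have $W_n\gamma\cdot y\in\mathcal H$ for all large $n$.

From now on, all matrices are evaluated at $q=\pi(\zeta)$. They are invertible on $U$, so $F=f_y\circ\pi$ is meromorphic on $U$. Put $\varphi_n=W_n^{-1}\cdot\infty=-D_n/C_n$. For each $\gamma$ and all large $n$, the function $W_n\gamma\cdot F$ has no pole. This means that
\begin{equation}\label{eq:omit}
\gamma\cdot F\ne\varphi_n\quad\text{at every point of }U.
\end{equation}

\smallskip
\noindent\emph{Step 2: normal families.}
The functions $F$, $R\cdot F$, $R^2\cdot F$ are distinct by Lemma \ref{lem:separate}. By \eqref{eq:omit}, a subsequence of $(\varphi_n)$ converges outside a discrete set to a meromorphic function $\varphi$, possibly the constant $\infty$. Near $\zeta=0$ we have $|\varphi|\ge2$ and $|\gamma\cdot F|\le\frac32$, so $\gamma\cdot F\not\equiv\varphi$. By Hurwitz's theorem, every $\gamma\cdot F$ omits $\varphi$ outside this discrete set.

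The fixed points of $R$ are $\infty$ and $\frac1{1-q}$, and those of $L$ are $0$ and $\frac{q-1}q$. So there is a letter $X$ such that $\varphi$, $X^{-1}\cdot\varphi$ and $X^{-2}\cdot\varphi$ are distinct. Every $\gamma\cdot F$ omits these three functions, because $X\gamma$ and $X^2\gamma$ are words too. Hence the family of all $\gamma\cdot F$ is normal on a connected open set $U'\subset U$ with countable complement.

\smallskip
\noindent\emph{Step 3: multipliers.}
Let $\gamma$ contain both letters, and let $\xi$ be the quadratic irrational with word $\gamma\gamma\gamma\cdots$. Near $\zeta=0$, the sequence $\gamma^k\cdot F$ converges to $f_\xi\circ\pi$. By normality it converges on $U'$ to a meromorphic function $G$ fixed by $\gamma$. The multiplier $\kappa$ of $\gamma$ at $G$ is holomorphic on $U'$, and $|\kappa|<1$ near $\zeta=0$.

Suppose that $|\kappa|>1$ on some open set. An orbit converges to a repelling fixed point of a M\"obius map only if it is constant. So $F=G$ on this set, and then $y=\xi$, which we excluded. Thus $|\kappa|\le1$ on $U'$, and $|\kappa|<1$ by the maximum principle. It follows that
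\[
(\tr\gamma)^2/\det\gamma=\kappa+\kappa^{-1}+2\notin[0,4]\quad\text{on }U'.
\]
The preimage of $[0,4]$ under a nonconstant holomorphic function is empty or uncountable, so this holds on all of $U$. As $\gamma$ was arbitrary, $\pi(U)$ does not meet $\cE$, a contradiction.
\end{proof}

\section{Branch points}\label{sec:branch}

Let $\cG(x)=\frac1x-\lfloor\frac1x\rfloor$ be the Gauss map on the irrationals of $(0,1)$. Its ergodic measures with atoms are carried by periodic orbits, that is, by quadratic irrationals. For these, $f_x$ is algebraic but not meromorphic in $\D$, so it is branched. We show that they are the only ergodic measures which see branching.

\begin{theorem}\label{thm:branch}
\begin{enumerate}
\item[(i)] If the averages $(a_1+\dots+a_k)/k$ are unbounded, then $f_x$ is unbranched.
\item[(ii)] If $\nu$ is an atomless $\cG$-invariant probability measure, then $f_x$ is unbranched for $\nu$-almost every $x$.
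\end{enumerate}
\end{theorem}

Part (i) is an instance of Gonchar's principle \cite{Gon} that fast rational approximation forces a function to be single-valued. Part (ii) is modeled on Kotani's theorem about potentials taking finitely many values \cite{Kot}, see also \cite{Rem,BS}. Those works rely on self-adjointness or on bounded Taylor coefficients. We have neither, and use recurrence instead.

\subsection{Witnesses}
Let $\pi$ be a test disk with $\pi(\overline U)\subset\D$, and let $\zeta_1,\zeta_2\in U$ satisfy $\pi(\zeta_1)=\pi(\zeta_2)\in\Q(i)$. There are countably many such triples. For $N\ge1$, let $K_N$ be the set of $x$ for which there is a holomorphic map $v_x=(F,G):U\to\C^2$ with
\[
F/G=f_x\circ\pi\ \text{ near }0,\qquad N^{-1}\le\|v_x\|\le N,\qquad|\det(v_x(\zeta_1),v_x(\zeta_2))|\ge N^{-1}.
\]
Each $K_N$ is closed, by Montel's theorem. We say that the triple $(\pi,\zeta_1,\zeta_2)$ is a \emph{witness} for $x$ if $x\in\bigcup_NK_N$.

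Two distinct germs over one point take distinct values at some nearby point of $\Q(i)\setminus\{0\}$. So by Lemma \ref{lem:test}, every branched $f_x$ has a witness. The matrices $R$, $L$, $I$ and their inverses are bounded on $\pi(\overline U)$. Hence $x$ and $\cG(x)$ have the same witnesses.

\begin{proof}[Proof of Theorem \ref{thm:branch}(i)]
Suppose that $x$ has a witness, with $v_x=(F,G)$. Let $n=a_0+\dots+a_k$ run over a sequence with $k/n\to0$. For $|q|\le1$, the entries of $W_n$ are bounded by
\[
\prod_{i\le k}(a_i+1)\le\Bigl(1+\frac n{k+1}\Bigr)^{k+1}=e^{o(n)}.
\]
Since $D_n(0)=1$, the integral of $\log|D_n|$ over $\D$ is nonnegative. So $\frac1n\log|D_n|\to0$ in $L^1(\D)$. Passing to a subsequence, we may assume convergence almost everywhere.

The function $h_n=(D_n\circ\pi)F-(B_n\circ\pi)G$ is bounded by $e^{o(n)}$ on $U$. By \eqref{eq:row}, it is $O(2^{-n})$ on a neighborhood of $\zeta=0$. By the two-constants theorem, it is exponentially small on every compact subset of $U$. Therefore $(B_n/D_n)(\pi(\zeta))$ converges to $F(\zeta)/G(\zeta)$ for almost every $\zeta\in U$.

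The limit depends only on $\pi(\zeta)$. But $\pi$ maps small neighborhoods of $\zeta_1$ and $\zeta_2$ onto neighborhoods of the same point, and $F/G$ takes disjoint sets of values on them. This is a contradiction.
\end{proof}

\subsection{Rigidity of branched $q$-reals}
The next lemma says that, in the presence of branching, a long common beginning of two words forces a longer one.

\begin{lemma}\label{lem:rigid}
Fix a triple $(\pi,\zeta_1,\zeta_2)$. There is $\eta>0$, independent of $N$, such that the following holds for all $n\ge n_0(N)$. If $x,y,x_n,y_n\in K_N$, and the words of $x$ and $y$ share their first $n$ letters, then they share their first $(1+\eta)n$ letters.
\end{lemma}

\begin{proof}
We have $W_nv_{x_n}=\kappa_xv_x$ and $W_nv_{y_n}=\kappa_yv_y$, where $\kappa_x,\kappa_y$ are holomorphic and without zeros on $U$. Consider the harmonic function
\[
\lambda=\frac1n\log|\kappa_x\kappa_y|-\log|\pi|.
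\]
It has the following three properties, where $o(1)$ tends to $0$ as $n\to\infty$ with $N$ fixed.
\begin{enumerate}
\item[(a)] We have $|\lambda|\le c_2+o(1)$ with $c_2$ depending only on $\pi$. Indeed, the letters and their inverses are bounded on $\pi(\overline U)$.
\item[(b)] We have $\lambda(0)\ge\log2-o(1)$. Indeed, $\pi(0)=\frac18$, and up to a factor depending on $N$, the number $|\kappa_x(0)|$ equals $|C_nf_{x_n}+D_n|\ge2^{-n-2}$. The same holds for $y$.
\item[(c)] We have $\lambda(\zeta_1)+\lambda(\zeta_2)=o(1)$. Indeed, $W_n$ is the same matrix at $\zeta_1$ and at $\zeta_2$, so
\[
\kappa_x(\zeta_1)\kappa_x(\zeta_2)\det(v_x(\zeta_1),v_x(\zeta_2))=\pi(\zeta_1)^n\det(v_{x_n}(\zeta_1),v_{x_n}(\zeta_2)),
\]
and similarly for $y$.
\end{enumerate}
Fix an open disk $U_1$, relatively compact in $U$, which contains $0,\zeta_1,\zeta_2$. A harmonic function with $\lambda(0)>0$ and $\lambda(\zeta_1)+\lambda(\zeta_2)=0$ takes a negative value in $U_1$, by the minimum principle. Uniformly bounded harmonic functions form a normal family. Hence there is $\delta>0$, independent of $N$, such that for large $n$ we have $\lambda\le-\delta$ on some disk of radius $\delta$ in $U_1$.

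Now put $h=\det(v_{x_n},v_{y_n})$. Then $|h|\le N^2$ on $U$. Moreover,
\[
|h|=e^{n\lambda}\,|\det(v_x,v_y)|\le N^2e^{-\delta n}
\]
on the disk just found. By the two-constants theorem, $|h(0)|\le N^2e^{-\delta'n}$ with $\delta'>0$ independent of $N$. Up to a factor depending on $N$, the number $|h(0)|$ equals $|f_{x_n}(\frac18)-f_{y_n}(\frac18)|$. By Lemma \ref{lem:separate}, the claim holds for any $\eta<\delta'/\log32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}(ii)]
Periodic points form a countable set, so almost every ergodic component of $\nu$ is atomless. We may thus assume that $\nu$ is ergodic. If $\bar a=\int a_1\,d\nu$ is infinite, then part (i) applies almost everywhere. So let $\bar a<\infty$.

Suppose that some triple is a witness on a set of positive measure. By ergodicity, this set has full measure. Take $\eta$ from Lemma \ref{lem:rigid}, then a small $\varepsilon>0$, and then $N$ with $\nu(K_N)>1-\varepsilon$. Write $s_j=a_1+\dots+a_j$. By the ergodic theorem, there are a set $K'\subset K_N$ of positive measure and an integer $j_0$ such that, for $x\in K'$ and $j\ge j_0$,
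\[
|s_j-j\bar a|\le\varepsilon j\bar a,\qquad\#\{1\le i\le j:\cG^i(x)\notin K_N\}\le2\varepsilon j.
\]
Since $\nu$ has no atoms, $K'$ contains points $x\ne y$ which share exactly their first $j$ partial quotients, with $j$ as large as we wish.

The interval $[(1-10\varepsilon)j,j]$ contains more than $4\varepsilon j$ even integers. For one of them, say $i$, both $\cG^i(x)$ and $\cG^i(y)$ lie in $K_N$. These two numbers are the tails $x_n$ and $y_n$, where
\[
n=s_i\ge(1-\varepsilon)(1-10\varepsilon)j\bar a.
\]
But the words of $x$ and $y$ share at most $(1+\varepsilon)(j+1)\bar a$ letters. For small $\varepsilon$ and large $j$, this contradicts Lemma \ref{lem:rigid}. As there are countably many triples, almost no $x$ has a witness.
\end{proof}

Combining this with Theorem \ref{thm:obstruction}, we obtain large singular sets.

\begin{corollary}
Let $\nu$ be an atomless $\cG$-invariant probability measure with $\int a_1\,d\nu<\infty$. For $\nu$-almost every $x$, the surface $X_x^\D$ is a subdomain of $\D$ whose complement in $\D$ has positive capacity.
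\end{corollary}

\begin{question}
Is $[x]_q$ unbranched for \emph{every} irrational $x$ which is not quadratic?
\end{question}

\section{An example: numbers with bounded gaps}\label{sec:blocks}

Theorem \ref{thm:obstruction} says that meromorphic $q$-reals have large partial quotients on average. We now determine the singularities when large partial quotients occur regularly.

\subsection{Definition: the polynomial of a block}
Both letters have the eigenvalues $1$ and $q$. Right and left eigenvectors for the eigenvalue $1$ are
\[
u_R=\begin{pmatrix}1\\1-q\end{pmatrix},\quad u_L=\begin{pmatrix}0\\1\end{pmatrix},\qquad\ell_R=(0,1),\quad\ell_L=(q,1-q).
\]
For each letter $X$, we have locally uniformly in $\D$
\begin{equation}\label{eq:limit}
X^a\longrightarrow\frac{u_X\ell_X}{1-q}\qquad(a\to\infty).
\end{equation}

\begin{definition}
Let $b=(b_1,\dots,b_s)$ be a sequence of $s\ge0$ positive integers. Its \emph{polynomial} is
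\[
\Delta_b=\ell_R\,\underbrace{L^{b_1}R^{b_2}\cdots}_{s\text{ factors}}\,u_Y\in\Z[q],
\]
where $Y=L$ if $s$ is even and $Y=R$ if $s$ is odd. We call $b$ an \emph{isolated block} of $x$ if $(a_{j+1},\dots,a_{j+s})=b$ along a sequence of indices $j$ for which $a_j\to\infty$ and $a_{j+s+1}\to\infty$.
\end{definition}

We have $\Delta_b(0)=1$. Exchanging $R$ and $L$ everywhere in this formula multiplies $\Delta_b$ by $1$ or by $q^2-q+1$. This follows from $\ell_RI=\ell_L$, $Iu_L=u_R$ and $Iu_R=(q^2-q+1)u_L$. So the exchange does not affect the zeros in $\D$.

\begin{example}\label{ex:blocks}
We have $\Delta_\emptyset=\Delta_{(1)}=1$ and $\Delta_{(1,1)}=1+q$. For $a\ge2$, we have $\Delta_{(a)}=1+q^2+q^3+\dots+q^a$.
\end{example}

\subsection{The singular set}

\begin{theorem}\label{thm:blocks}
Suppose that $\max(a_j,\dots,a_{j+K})\to\infty$ for some $K$. Let $Z\subset\D$ be the set of zeros of the polynomials $\Delta_b$, where $b$ runs over the isolated blocks of $x$. Then $Z$ is countable and closed in $\D$. The function $f_x$ is meromorphic on $\D\setminus Z$, and it does not extend meromorphically to any point of $Z$.
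\end{theorem}

The proof cuts the word at its long runs. Away from $Z$ the pieces interact very weakly. Near a point of $Z$, the argument principle produces one pole for each zero of each piece.

\begin{proof}
Choose indices $j_1<j_2<\cdots$ with bounded differences such that $c_k=a_{j_k}\to\infty$. The word of $x$ takes the form
\[
w_0\,X_1^{c_1}\,w_1\,X_2^{c_2}\,w_2\cdots,
\]
where the $X_k$ are letters and each $w_k$ consists of a bounded number of runs. The matrices
\[
P_R=\begin{pmatrix}1&1\\0&1-q\end{pmatrix},\qquad P_L=\begin{pmatrix}q-1&0\\q&1\end{pmatrix}
\]
satisfy $P_X^{-1}XP_X=\diag(q,1)$. Put
\[
M_k=(1-q)P_{X_k}^{-1}\,w_k\,P_{X_{k+1}}=\begin{pmatrix}*&*\\\gamma_k&\delta_k\end{pmatrix},\qquad\text{so that}\quad\delta_k=\ell_{X_k}w_ku_{X_{k+1}}.
\]
The entries of $M_k$ are locally bounded in $\D$, uniformly in $k$. Moreover $\delta_k(0)=1$, and $M_k$ is invertible for $0<|q|<1$.

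Let $t_k$ be the tail of $x$ starting with $X_k^{c_k}$, and put $z_k=P_{X_k}^{-1}\cdot f_{t_k}$. This is a power series without constant term, and
\begin{equation}\label{eq:zk}
z_k=q^{c_k}\,(M_k\cdot z_{k+1}).
\end{equation}

\smallskip
\noindent\emph{Step 1: the set $Z$.}
Every sequence of indices $k$ has a subsequence along which $X_k$ and the number of runs of $w_k$ are constant, and the length of each run is constant or tends to infinity. By \eqref{eq:limit}, $\delta_k$ then converges to a product of polynomials of isolated blocks of $x$, times powers of $1-q$ and $q^2-q+1$.

Every isolated block appears in such a product, because its late occurrences contain no index $j_k$. By Hurwitz's theorem, $Z$ is the set of points of $\D$ all of whose neighborhoods contain zeros of infinitely many $\delta_k$. In particular $Z$ is closed, and it is clearly countable. Moreover, on each compact subset of $\D\setminus Z$, the functions $|\delta_k|$ are bounded below for large $k$.

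\smallskip
\noindent\emph{Step 2: continuation.}
Let $V\ni0$ be a connected open set which is relatively compact in $\D\setminus Z$. There are $\varepsilon>0$ and $k_0$ such that, for $k\ge k_0$, $q\in V$ and $|z|\le\varepsilon$,
\[
|\gamma_kz|\le\tfrac12|\delta_k|\qquad\text{and}\qquad|q^{c_k}(M_k\cdot z)|\le\tfrac12\varepsilon.
\]
So the maps in \eqref{eq:zk} contract the hyperbolic metric of the disk $|z|<\varepsilon$ by a uniform factor. Their compositions from index $k$ onwards, applied to $0$, converge uniformly on $V$. They also converge to $z_k$ as formal power series.

Therefore $z_k$ is holomorphic on $V$ with $|z_k|\le\varepsilon$ for $k\ge k_0$, and $f_x$ is meromorphic on $V$. Since $Z$ is closed and countable, $\D\setminus Z$ is connected, and such sets $V$ exhaust it.

\smallskip
\noindent\emph{Step 3: singularities.}
Suppose that $f_x$ is meromorphic near some $q_0\in Z$. Choose a small closed disk $B\subset\D\setminus\{0\}$ centered at $q_0$, on which $f_x$ is meromorphic and whose boundary avoids $Z$. Apply Step 2 with $V\supset\partial B$.

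Write $z_{k_0}=F_{k_0}/G_{k_0}$, with holomorphic functions on $B$ having no common zero. Define holomorphic functions $F_k,G_k$ for $k>k_0$ by
\[
\begin{pmatrix}F_k\\G_k\end{pmatrix}=\diag(q^{c_k},1)\,M_k\begin{pmatrix}F_{k+1}\\G_{k+1}\end{pmatrix}.
\]
They have no common zero either, and $z_k=F_k/G_k$. On $\partial B$ we therefore have $G_k\ne0$ and
\[
G_k=G_{k+1}\,(\delta_k+\gamma_kz_{k+1}),\qquad|\gamma_kz_{k+1}|<|\delta_k|.
\]
Denote by $\mathcal N$ the number of zeros in $B$. The argument principle gives
\[
\mathcal N(G_k)=\mathcal N(G_{k+1})+\mathcal N(\delta_k).
\]
Hence $\sum_{k\ge k_0}\mathcal N(\delta_k)\le\mathcal N(G_{k_0})<\infty$. This contradicts Step 1.
\end{proof}

An integer polynomial with constant term $1$ and no zero in $\D$ has leading coefficient $\pm1$ and all its zeros on the unit circle. Kronecker's theorem then gives the following criterion.

\begin{corollary}\label{cor:criterion}
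If $x$ has bounded gaps, then $[x]_q$ is meromorphic in $\D$ if and only if the polynomial of every isolated block of $x$ is, up to sign, a product of cyclotomic polynomials.
\end{corollary}

\subsection{Application: Hurwitz numbers}
A \emph{Hurwitz number} is one whose partial quotients eventually run through
\[
P_1(k),\dots,P_s(k),\qquad k=1,2,\dots,
\]
for polynomials $P_i$ which are not all constant. It has bounded gaps and finitely many isolated blocks. So its $q$-deformation is meromorphic in $\D$ outside a finite set, which Theorem \ref{thm:blocks} computes.

\begin{example}
The numbers
\begin{gather*}
e=[2;1,2,1,1,4,1,1,6,\dots],\qquad\tan1=[1;1,1,3,1,5,1,7,\dots],\\
e^2=[7;2,1,1,3,18,5,1,1,6,30,\dots]
\end{gather*}
have no isolated blocks other than $\emptyset$, $(1)$ and $(1,1)$. By Example \ref{ex:blocks}, their $q$-deformations are meromorphic in $\D$. For $e$, this recovers a consequence of the explicit formula in \cite{Et}.
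\end{example}

\begin{example}
The only isolated block of $y_a=[0;a,1,a,2,a,3,\dots]$ is $(a)$. The polynomial $\Delta_{(a)}$ is a product of cyclotomic polynomials for $a\le2$. For $a\ge3$ it is not, since it is not palindromic. So $[y_a]_q$ is meromorphic in $\D$ exactly when $a\le2$. The function $[y_3]_q$ has two essential singularities in $\D$, at the roots $0.233\pm0.793\,i$ (approximately) of $1+q^2+q^3$.
\end{example}

If $a_j\to\infty$, then the only isolated block is the empty one. Such numbers form a set of Hausdorff dimension $\frac12$, by a theorem of Good \cite{Good}. Together with Theorem \ref{thm:typical}, this gives:

\begin{corollary}
The set of $x$ for which $[x]_q$ is meromorphic in $\D$ is meagre, has measure zero, and has Hausdorff dimension at least $\frac12$.
\end{corollary}

The numbers for which we leave Etingof's question open all satisfy $\underline a(x)=\infty$ and do not have bounded gaps.

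\begin{question}\label{q:final}
If $[x]_q$ is meromorphic in $\D$ and $x$ is irrational, must $x$ have bounded gaps? A positive answer would make Corollary \ref{cor:criterion} a complete characterization. This seems tied to the problem, studied in \cite{EVW}, of classifying the $q$-rationals with cyclotomic denominators.
\end{question}

\begin{thebibliography}{99}

\bibitem{Bax} G.~Baxter, \emph{Polynomials defined by a difference system}, J. Math. Anal. Appl. \textbf{2} (1961), 223--263.

\bibitem{BS} J.~Breuer and B.~Simon, \emph{Natural boundaries and spectral theory}, Adv. Math. \textbf{226} (2011), 4902--4920.

\bibitem{Elz} A.~Elzenaar, \emph{Quasi-Fuchsian groups and complex realisations of $q$-deformed real numbers}, arXiv:2609.29831.

\bibitem{EGMS} A.~Elzenaar, J.~Gong, G.~Martin and J.~Schillewaert, \emph{Bounding deformation spaces of Kleinian groups with two generators}, preprint, 2024.

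\bibitem{Et} P.~Etingof, \emph{On $q$-real and $q$-complex numbers}, arXiv:2508.08440.

\bibitem{EO} P.~Etingof and V.~Ovsienko, \emph{Coefficients of $q$-real numbers: their combinatorial meaning and growth}, arXiv:2608.06761.

\bibitem{EVW} S.~Evans, A.~Veselov and B.~Winn, \emph{Quantum Kronecker fractions}, preprint, 2024.

\bibitem{Gon} A.~A.~Gonchar, \emph{A local condition of single-valuedness of analytic functions}, Mat. Sb. \textbf{89} (1972), 148--164.

\bibitem{Good} I.~J.~Good, \emph{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 199--228.

\bibitem{Jou} P.~Jouteur, \emph{Symmetries of the $q$-deformed real projective line}, preprint, 2025.

\bibitem{JPT} P.~Jouteur, O.~Paris-Romaskevich and A.~Thomas, \emph{Plane geometry of $q$-rationals and Springborn operations}, arXiv:2603.04295.

\bibitem{Kot} S.~Kotani, \emph{Jacobi matrices with random potentials taking finitely many values}, Rev. Math. Phys. \textbf{1} (1989), 129--133.

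\bibitem{LMOV} L.~Leclere, S.~Morier-Genoud, V.~Ovsienko and A.~Veselov, \emph{On radius of convergence of $q$-deformed real numbers}, Mosc. Math. J. \textbf{24} (2024), 1--19.

\bibitem{MO1} S.~Morier-Genoud and V.~Ovsienko, \emph{$q$-deformed rationals and $q$-continued fractions}, Forum Math. Sigma \textbf{8} (2020), e13.

\bibitem{MO2} S.~Morier-Genoud and V.~Ovsienko, \emph{On $q$-deformed real numbers}, Exp. Math. \textbf{31} (2022), 652--660.

\bibitem{Pol} G.~P\'olya, \emph{\"Uber gewisse notwendige Determinantenkriterien f\"ur die Fortsetzbarkeit einer Potenzreihe}, Math. Ann. \textbf{99} (1928), 687--706.

\bibitem{Ran} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Rem} C.~Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. \textbf{174} (2011), 125--171.

\bibitem{Sul} D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II}, Acta Math. \textbf{155} (1985), 243--260.

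\end{thebibliography}

\end{document}
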